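\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Hypoelliptic tunneling up to the boundary]{Hypoelliptic Equations on Domains with Boundary: Sharp Tunneling Estimates}
\author{Claude}
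\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sum of squares of analytic vector fields satisfying H\"ormander's condition with step $k$. On a closed manifold, Laurent and L\'eautaud proved that a normalized eigenfunction with eigenvalue $\lambda$ has mass at least $ce^{-C\lambda^{k/2}}$ in any fixed open set. We prove this estimate on smooth bounded domains. If the boundary is noncharacteristic, it holds for Dirichlet and Neumann conditions, together with the sharp logarithmic stability estimate for the wave equation in optimal time. For the Dirichlet condition, characteristic points are allowed under a repulsivity assumption. This assumption holds for every smooth bounded domain in the Heisenberg groups and for generic domains in contact manifolds. Logarithmic decay of damped waves follows. Examples show that the exponent is attained in a ball of the Heisenberg group, and that one characteristic point can destroy unique continuation for waves in every finite time.
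\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A normalized Laplace eigenfunction with eigenvalue $\lambda$ cannot be smaller than $ce^{-C\sqrt\lambda}$ on a fixed open set. This tunneling estimate holds with or without a boundary, and its resolvent form governs the stabilization of waves when no geometric control condition is available. This article studies the same question for boundary value problems in which the Laplacian is replaced by a hypoelliptic sum of squares. Two models show the difficulties.

\begin{enumerate}
\item \textbf{The Heisenberg group.} On $\R^3$, set
\begin{equation}\label{eq:heis}
X_1=\pa_x-\tfrac y2\pa_z,\qquad X_2=\pa_y+\tfrac x2\pa_z .
\end{equation}
The operator $-X_1^2-X_2^2$ is the model of contact geometry. Both fields are tangent to the unit sphere at its poles. Such points exist on every surface diffeomorphic to a sphere, and solutions of the Dirichlet problem need not be smooth there \cite{Jer81}.

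\item \textbf{The Grushin plane.} On $\R^2$, set
\begin{equation}\label{eq:grushin}
X_1=\pa_x,\qquad X_2=x^{k-1}\pa_y .
\end{equation}
A mode with eigenvalue $\lambda$ can oscillate in $y$ at frequency $\lambda^{k/2}$. For $k\geq2$ this is much larger than $\sqrt\lambda$, and it is this larger frequency that sets the tunneling rate \cite{BCG14,LL22}.
\end{enumerate}

In slabs and rectangles adapted to the coordinates, such operators can be studied by separation of variables. Here the domain has no symmetry, and its boundary is not assumed to be analytic.

\subsection{Setting and functional framework}
Suppose $M$ is a real analytic manifold of dimension $d\geq 2$, with a positive analytic density. Suppose $X_1,\dots,X_m$ are real analytic vector fields whose brackets of length at most $k$ span the tangent space at every point. Set
\[
P=\sum_j X_j^*X_j,\qquad p(x,\xi)=\sum_j\la\xi,X_j(x)\ra^2,\qquad Xu=(X_1u,\dots,X_mu).
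\]
Suppose $\Omega=\{\rho>0\}$ is connected and relatively compact, where $\rho\in C^\infty(M)$ and $d\rho\neq0$ on $\{\rho=0\}=\pa\Omega\neq\emptyset$. The \emph{characteristic set} is
\[
\Sigma=\{x\in\pa\Omega;\ X\rho(x)=0\}.
\]

Write $\|\cdot\|$ for the $L^2(\Omega)$-norm. Denote by $H^1_X$ the space of $u\in L^2(\Omega)$ such that $Xu\in L^2(\Omega)$, with $\|u\|_1^2=\|u\|^2+\|Xu\|^2$, and by $H^1_{X,0}$ the closure of $C_c^\infty(\Omega)$ in it. For a closed subspace $\V$ with $H^1_{X,0}\subset\V\subset H^1_X$, let $P_\V$ be the self-adjoint operator given by the form $\|Xu\|^2$ on $\V$. The two extreme choices give the Dirichlet operator $P_D$ and the Neumann operator.

We use the subelliptic estimate of Rothschild and Stein \cite[Theorem~17]{RS76}: for smooth $w$ supported in a fixed compact subset of $M$,
\begin{equation}\label{eq:sub}
\|w\|_{H^{1/k}}\leq C\big(\|w\|_{L^2}+\|Xw\|_{L^2}\big).
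\end{equation}
It extends to $H^1_{X,0}$, functions being extended by zero. By the Friedrichs lemma, this space contains every element of $H^1_X$ with compact support in $\Omega$.

Throughout, $\omega$ is a nonempty open subset of $\Omega$. Denote by $d_\Omega(x,\omega)$ the infimum of the times needed to go from $x$ to $\omega$ along a curve \emph{contained in $\Omega$} with velocity $\sum_j a_jX_j$, where $\sum_j a_j^2\leq1$. Since $\Omega$ and $\omega$ are open, piecewise constant $a_j$ suffice. By the Chow--Rashevskii theorem, $d_\Omega(\cdot,\omega)$ is finite and continuous on $\Omega$. Moreover,
\begin{equation}\label{eq:dist}
d_\Omega(\cdot,\omega)\text{ is bounded on }\Omega\cap K\text{ for every compact }K\subset M\setminus\Sigma .
\end{equation}
Indeed, near a point of $\pa\Omega\setminus\Sigma$, the flow of one of the fields $\pm X_j$ increases $\rho$ and reaches a compact subset of $\Omega$ in a fixed time. Set $T_\omega=\sup_{x\in\Omega}d_\Omega(x,\omega)$.

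\subsection{Main results}
The first result concerns the wave equation
\begin{equation}\label{eq:wave}
\pa_t^2u+P_\V u=0,\qquad (u,\pa_tu)_{|t=0}=(u_0,u_1)\in\V\times L^2(\Omega).
\end{equation}

\begin{theorem}[stability for waves]\label{thm:wave}
Suppose $\Sigma=\emptyset$, so that $T_\omega<\infty$, and suppose $T>T_\omega$. Then there exists $C>0$ such that all solutions of \eqref{eq:wave} satisfy
\[
\|(u_0,u_1)\|_{L^2\times\V'}\leq Ce^{C\mu^k}\|u\|_{L^2((-T,T)\times\omega)}+\frac1\mu\|(u_0,u_1)\|_{\V\times L^2},\qquad\mu\geq1 .
\]
\end{theorem}

For Dirichlet and Neumann conditions, the time $T_\omega$ cannot be lowered, by finite speed of propagation. To allow characteristic points, we ask for a vector field that enters $\Omega$ and stretches horizontal lengths. It is only needed near $\Sigma$.

\begin{definition}\label{def:rep}
The set $\Sigma$ is \emph{repulsive} if there exist $c>0$ and a smooth real vector field $Z$ on a neighborhood of $\Sigma$ in $M$ such that, on this neighborhood,
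\begin{equation}\label{eq:rep}
Z\rho>0\qquad\text{and}\qquad\sum_j\la\xi,X_j\ra\la\xi,[X_j,Z]\ra\geq c\,p(x,\xi)\quad\text{for all }\xi .
\end{equation}
The empty set is repulsive.
\end{definition}

\begin{theorem}[tunneling estimate]\label{thm:tunnel}
Suppose either that $\Sigma=\emptyset$, or that $\Sigma$ is repulsive and $\V=H^1_{X,0}$. Then there exists $C>0$ such that
\begin{equation}\label{eq:tunnel}
\|u\|\leq Ce^{C|\sigma|^k}\big(\|(P-\sigma^2)u\|+\|u\|_{L^2(\omega)}\big),\qquad\sigma\in\R,\ u\in D(P_\V).
\end{equation}
In particular, $\|u\|\leq Ce^{C\lambda^{k/2}}\|u\|_{L^2(\omega)}$ if $P_\V u=\lambda u$.
\end{theorem}

In the standard models, repulsivity places no restriction on the domain.

\begin{proposition}\label{prop:examples}
The set $\Sigma$ is repulsive in each of the following cases.
\begin{enumerate}
\item $M=\R^d$, the fields $X_j$ commute with $\pa_{x_d}$ and span $\R^d$ together with it at every point, and $[X_j,E]=X_j$ for some smooth field $E$ and all $j$. Here $\Omega$ is any smooth bounded domain.
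\item $\Sigma$ is finite and, near each of its points, the span of the $X_j$ is the horizontal distribution of a Carnot group in suitable smooth coordinates.
\end{enumerate}
\end{proposition}

A proof is given in Appendix~\ref{app}. The first case contains the Heisenberg groups of all dimensions, the fields \eqref{eq:grushin} for all $k$, and the Martinet fields $\pa_x$, $\pa_y+x^2\pa_z$; take for $E$ the generator of the dilations. By the Darboux theorem, the second case contains contact manifolds with arbitrary analytic metrics, provided $\Sigma$ is finite. On such a manifold $\Sigma$ is defined by $d$ independent conditions on the $1$-jet of $\rho$, so it is finite for generic $\rho$ by Thom's transversality theorem.

Suppose now that $\alpha\in L^\infty(\Omega)$ is nonnegative and bounded below by a positive constant on $\omega$. The damped equation $\pa_t^2u+P_Du+\alpha\pa_tu=0$ has generator
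\[
\mathcal A(u,v)=(v,-Pu-\alpha v),\qquad D(\mathcal A)=D(P_D)\times H^1_{X,0},
\]
on $\mathcal H=H^1_{X,0}\times L^2(\Omega)$, with $\|(u,v)\|_{\mathcal H}^2=\|Xu\|^2+\|v\|^2$.

\begin{corollary}[logarithmic decay]\label{cor:decay}
Suppose $\Sigma$ is repulsive. Then $i\sigma-\mathcal A$ is invertible for all $\sigma\in\R$, and $\|(i\sigma-\mathcal A)^{-1}\|_{\mathcal L(\mathcal H)}\leq Ce^{C|\sigma|^k}$. For every integer $j\geq1$,
\[
\|e^{t\mathcal A}U\|_{\mathcal H}\leq\frac{C_j}{\log(2+t)^{j/k}}\|\mathcal A^jU\|_{\mathcal H},\qquad t\geq0,\ U\in D(\mathcal A^j).
\]
\end{corollary}

For each $k\geq 2$, the exponent $k$ in these results is attained by the fields \eqref{eq:grushin} on the cylinder $(-1,1)\times\R/\mathbb Z$, where $\Sigma=\emptyset$; see \cite{BCG14,LL22,LL21}. The next proposition addresses optimality in the presence of characteristic points.

\begin{proposition}[optimality]\label{prop:opt}
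Consider the Dirichlet condition.
\begin{enumerate}
\item For the fields \eqref{eq:heis}, suppose $\Omega$ contains the origin and is invariant under rotations about the $z$-axis. Then there exist an open set $\omega\neq\emptyset$, constants $c,C>0$, and normalized eigenfunctions $u_\ell$ with eigenvalues $\lambda_\ell\to\infty$ such that $\|u_\ell\|_{L^2(\omega)}\leq Ce^{-c\lambda_\ell}$.
\item For the fields \eqref{eq:grushin} with $k=3$, suppose $\Omega$ is the disc $\{x^2+y^2<y\}$ and $\overline\omega\subset\Omega$. Then, for every $T>0$, some nonzero solution of \eqref{eq:wave} vanishes on $(-T,T)\times\omega$.
\end{enumerate}
\end{proposition}

In the second example $\Sigma$ is a single point. The estimate of Theorem~\ref{thm:wave} fails for every $T$, and yet Theorem~\ref{thm:tunnel} applies. We do not decide whether \eqref{eq:tunnel} holds when $\Sigma$ is not repulsive, nor for the Neumann condition when $\Sigma\neq\emptyset$.

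\subsection{Background}
For $k=1$, tunneling estimates go back to Donnelly and Fefferman \cite{DF88}. Boundary value problems and logarithmic decay were treated by Lebeau and Robbiano \cite{LR95,Leb96,LR97}. Quantitative forms of Holmgren's theorem begin with John \cite{Joh60}. For the wave equation in optimal time, see Lebeau \cite{Leb92} in the analytic case and Laurent and L\'eautaud \cite{LL19} in the smooth case. Logarithmic estimates up to the boundary for the Laplace equation, with no boundary condition, were obtained by Phung \cite{Phu03} and Bourgeois \cite{Bou10}.

For $k\geq2$, Bony \cite{Bon69} proved unique continuation for analytic sums of squares, and Bahouri \cite{Bah86} showed that a smooth potential can destroy it. The closest earlier work is that of Laurent and L\'eautaud. On closed analytic manifolds, they proved the counterpart of Theorem~\ref{thm:wave} in \cite{LL22}, and deduced from it the counterparts of Theorem~\ref{thm:tunnel} and Corollary~\ref{cor:decay} in \cite{LL22,LL21}. They allow a boundary for a family of Grushin-type operators on a rectangle or a cylinder, with additional structure near the boundary \cite[Section~1.2.4]{LL22}. Related observability results for heat equations concern product domains \cite{BCG14,BC17} or closed surfaces \cite{BHT26}. To our knowledge, the tunneling estimate on general domains has remained open, even for a ball in the Heisenberg group and even for noncharacteristic boundaries. Proposition~\ref{prop:opt}(2) shows that it cannot always be deduced from a global estimate for waves.

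In the interior, our proof follows the qualitative scheme of Bony and H\"ormander \cite{Bon69}, \cite[Chapter~8]{Hor}, applied to sequences of approximate solutions. At a noncharacteristic boundary point, it uses a family of interior analytic hypersurfaces tangent to the boundary. Near $\Sigma$, we prove a nonconcentration estimate in the spirit of Morawetz \cite{Mor61}. Rellich--Pohozaev identities for sub-Laplacians are known \cite{GL92,GV00}, but they require regularity at characteristic points. We avoid this by a one-sided variation of the solution, a device used by Ros-Oton and Serra \cite{RS15} for nonlocal equations. Here the size of the variation is kept positive and is chosen in terms of the frequency.

\subsection{Outline}
Section~\ref{sec:negl} introduces negligible sequences and proves a Holmgren lemma for them. Section~\ref{sec:local} derives a local estimate up to the noncharacteristic boundary, and Theorem~\ref{thm:wave}. Section~\ref{sec:res} treats the characteristic set and proves Theorem~\ref{thm:tunnel} and Corollary~\ref{cor:decay}. Section~\ref{sec:opt} is devoted to Proposition~\ref{prop:opt}.

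\subsection{Notation}
Points of $\R^n$ are written $y=(y',y_n)$, and $|\cdot|_\infty$ is the maximum norm. Sobolev norms of functions supported in a fixed compact set are computed with a fixed finite atlas and partition of unity. The notation $a\lesssim b$ means $a\leq Cb$, with $C$ independent of the functions and of the large parameters involved.

\section{Negligible sequences}\label{sec:negl}

Fix a sequence of positive integers $N=N_\nu\to\infty$. The index $\nu$ is usually omitted. For a sequence of numbers, write $a=o(1)^N$ if $|a_\nu|^{1/N_\nu}\to0$. This property is unaffected by factors of size $C^N$.

\subsection{Test sequences}
Suppose $U$ is an open subset of an analytic manifold of dimension $n$, with a positive analytic density. A \emph{test sequence in $U$} is a sequence $w=w_\nu$ of smooth functions, supported in a fixed compact subset of $U$, such that locally in analytic coordinates
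\begin{equation}\label{eq:test}
|\pa^\gamma w|\leq C^NN^{|\gamma|},\qquad|\gamma|\leq N .
\end{equation}
Condition \eqref{eq:test} is stable under products. By Cauchy's inequalities, it holds for functions that are holomorphic and bounded by $C^N$ in a fixed complex neighborhood. It does not depend on the coordinates. Indeed, \eqref{eq:test} bounds the Taylor polynomial of degree $N$ of $w$ at any point by $(Ce^n)^N$ on the unit polydisc about that point. Compose this polynomial with the change of variables and apply Cauchy's inequalities.

We use the cutoff functions of Ehrenpreis \cite[Theorem~1.4.2]{Hor}. If $K\subset U\subset\R^n$ with $K$ compact, there exist $\chi_\nu$ supported in a fixed compact subset of $U$, with $0\leq\chi_\nu\leq1$, $\chi_\nu=1$ near $K$, and $|\pa^\gamma\chi_\nu|\leq(CN)^{|\gamma|}$ for $|\gamma|\leq N+2$. These cutoffs and their derivatives of order at most two are test sequences.

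\begin{definition}
A sequence $u=u_\nu$, bounded in $L^2(U)$, is \emph{negligible in $U$} if $\int uw=o(1)^N$ for every test sequence $w$ in $U$.
\end{definition}

The choice of the analytic density plays no role. Negligibility is a local property, since a test sequence can be written as a finite sum $\chi^1w+(1-\chi^1)\chi^2w+\cdots$ with Ehrenpreis cutoffs $\chi^i$ subordinate to any given open cover.

\begin{lemma}\label{lem:low}
Suppose $u$ is negligible in $U\subset\R^n$, and $\psi\in C_c^\infty(U)$ is fixed. Then $\sup_{|\xi|\leq N}|\widehat{\psi u}(\xi)|=O(N^{-q})$ for every $q$.
\end{lemma}

\begin{proof}
Take Ehrenpreis cutoffs $\chi$ equal to $1$ on $\supp\psi$. For any choice of $\xi_\nu$ with $|\xi_\nu|\leq2N$, the functions $\chi e^{-iy\cdot\xi_\nu}$ form a test sequence. Hence $\sup_{|\xi|\leq2N}|\widehat{\chi u}|=o(1)^N$. Moreover, $\widehat{\chi u}$ is uniformly bounded on $\R^n$. The result follows from $\widehat{\psi u}=(2\pi)^{-n}\hat\psi*\widehat{\chi u}$ and the rapid decay of $\hat\psi$.
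\end{proof}

\subsection{A Holmgren lemma in half-spaces}
For $y'\in\R^{n-1}$, set $\Delta(y',r)=\{\zeta\in\C^n;\ |\zeta-(y',0)|_\infty<r\}$. The following statement is the linear Cauchy--Kovalevskaya theorem \cite[Theorem~9.4.5]{Hor}, applied after rescaling $\Delta(y',r)$ to the unit polydisc.

\begin{lemma}\label{lem:CK}
Consider a family of second-order operators $L$ whose coefficients are holomorphic and uniformly bounded in a fixed neighborhood of $0\in\C^n$, the coefficient of $\pa_n^2$ being uniformly bounded away from zero. There exist $R_0,\delta\in(0,1)$ and $C>0$ with the following property. If $|y'|_\infty\leq R_0$, $0<r\leq R_0$, and $g$ is bounded and holomorphic in $\Delta(y',r)$, then the problem
\[
Lv=g,\qquad v=\pa_nv=0\ \text{ on }\{\zeta_n=0\},
\]
has a unique holomorphic solution in $\Delta(y',\delta r)$, and $\sup|v|\leq C\sup|g|$.
\end{lemma}

\begin{lemma}\label{lem:holm}
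Suppose $Q$ is a second-order operator with analytic coefficients in an open neighborhood $W$ of $0\in\R^n$, and $\{y_n=0\}$ is noncharacteristic at $0$. There exist $\eps>0$ and an open neighborhood $U\subset W$ of $0$ with the following property. Suppose
\[
D_\nu=W\cap\{y_n>a_\nu+\beta_\nu\cdot y'\},\qquad|a_\nu|+|\beta_\nu|\leq\eps .
\]
Suppose $u$ is bounded in $L^2(W)$ and negligible in $W\cap\{y_n>0\}$, and $\|Qu_\nu\|_{L^2(D_\nu)}=o(1)^N$. Then $\one_{D_\nu}u_\nu$ is negligible in $U$.
\end{lemma}

Note that no condition is imposed on $u_\nu$ at the boundary of $D_\nu$.

\begin{proof}
Use the coordinates $(y',s)$, with $s=y_n-a_\nu-\beta_\nu\cdot y'$. They depend on $\nu$, but the changes of variables and their inverses are affine with bounded coefficients, so they preserve \eqref{eq:test}. For $\eps$ small, the expressions of the transpose $Q^t$ in these coordinates form a family as in Lemma~\ref{lem:CK}. Fix $R\leq R_0/5$ with $\{|y|_\infty\leq5R\}\subset W$, and set
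\[
r=\frac R{2\sqrt n},\qquad h=\frac{\delta r}4,\qquad U=\{|y'|_\infty<R,\ |y_n|<h\}.
\]
Reduce $\eps$ so that $|s-y_n|\leq h$ if $|y'|_\infty\leq5R$.

\medskip\noindent\textbf{Step 1: adjoint solutions.}
Fix $A\geq1$ and define the entire function
\[
G(\zeta')=\Big(\frac{AN}\pi\Big)^{(n-1)/2}\int_{[-2R,2R]^{n-1}}e^{-AN(\zeta'-x')^2}\,dx' .
\]
One has $|G(\zeta')|\leq e^{AN|\im\zeta'|^2}G(\re\zeta')$. On $\R^{n-1}$, one has $0\leq G\leq1$ and
\begin{equation}\label{eq:G}
1-G\lesssim e^{-ANR^2/2}\ \text{ if }|y'|_\infty\leq R,\qquad G\lesssim e^{-ANR^2/2}\ \text{ if }|y'|_\infty\geq3R .
\end{equation}
Take any $\xi=\xi_\nu\in\R^n$ with $|\xi|\leq ANR/4$, and set $g=G(y')e^{i\xi\cdot(y',s)}$. In $\Delta(y',r)$ one has $|\im\zeta|\leq R/2$, and therefore $|g(\zeta)|\leq e^{3ANR^2/8}G(\re\zeta')$.

Solve $Q^tv=g$, with zero Cauchy data on $\{s=0\}$, in each polydisc $\Delta(y',4h)$ with $|y'|_\infty\leq5R$. By uniqueness, these solutions agree on overlaps. In $\Delta(y',4h)$, Lemma~\ref{lem:CK} and \eqref{eq:G} give
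\begin{equation}\label{eq:v}
|v|\lesssim e^{3ANR^2/8},\qquad\text{and}\qquad|v|\lesssim e^{-ANR^2/8}\ \text{ if }|y'|_\infty\geq4R .
\end{equation}
The same bounds hold for $\nabla v$ at real points with $|s|\leq3h$.

\medskip\noindent\textbf{Step 2: low frequencies.}
Set $\chi=\chi^1(y')\chi^2(s)$, with Ehrenpreis cutoffs such that $\chi^1=1$ for $|y'|_\infty\leq4R$, $\chi^2=1$ for $|s|\leq2h$, and $\supp\chi\subset\{|y'|_\infty<5R,\ |s|<3h\}$. The function $\one_{s>0}\chi v$ is of class $C^{1,1}$. By translation in $s$ and regularization, it is an $H^2$-limit of functions of $C_c^\infty(D_\nu)$. Thus
\[
\int_{s>0}u\chi g=\int_{s>0}(Qu)\chi v-\int_{s>0}u\,[Q^t,\chi]v .
\]
The first integral on the right is $o(1)^N$. Expand the commutator, and consider first the terms in which $\chi^2$ is differentiated. After multiplication by $\one_{s>0}$, they are supported in $\{|y'|_\infty\leq5R,\ h\leq y_n\leq4h\}$. By the first bound in \eqref{eq:v}, they are test sequences in $W\cap\{y_n>0\}$, and they contribute $o(1)^N$. In the other terms $\chi^1$ is differentiated, so $|y'|_\infty\geq4R$. They contribute $O(N^2e^{-ANR^2/8})$.

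Set $f=\one_{s>0}u\chi G$. Since the sequence $\xi_\nu$ is arbitrary, we have proved
\begin{equation}\label{eq:lowf}
\limsup_{\nu\to\infty}\ \sup_{|\xi|\leq ANR/4}|\hat f(\xi)|^{1/N}\leq e^{-AR^2/8}.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Suppose $w$ is a test sequence in $U$. Below, $C$ depends on $w$ and $R$ but not on $A$. Since $\chi=1$ on $U$, \eqref{eq:G} gives
\[
\int_{D_\nu}uw=\int fw+O\big(C^Ne^{-ANR^2/2}\big).
\]
By \eqref{eq:test}, $\|\hat w\|_{L^2}\leq C^N$ and $\||\xi|^N\hat w\|_{L^2}\leq(CN)^N$. Hence $\|\hat w\|_{L^2(|\xi|>ANR/4)}\leq(C/A)^N$. As $f$ is bounded in $L^2$, Parseval's formula and \eqref{eq:lowf} yield
\[
\limsup_{\nu\to\infty}\Big|\int_{D_\nu}uw\Big|^{1/N}\leq C\big(e^{-AR^2/8}+A^{-1}\big).
\]
Let $A\to\infty$.
\end{proof}

\section{Local estimates up to the boundary}\label{sec:local}

Suppose $T>0$. Set $n=d+1$, $Q=\pa_t^2+P$, and
\[
Y=(-T,T)\times\Omega,\qquad\omega_T=(-T,T)\times\omega,\qquad\mathcal C=\{(t,x)\in Y;\ |t|+d_\Omega(x,\omega)<T\}.
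\]
For functions on $Y$, write $\|\cdot\|_Y$ for the $L^2$-norm, and $\|w\|_{1,Y}^2=\|w\|_Y^2+\|\pa_tw\|_Y^2+\|Xw\|_Y^2$. The following estimate involves no boundary condition and no assumption on $\Sigma$.

\begin{theorem}\label{thm:local}
Suppose $O\subset\R\times(M\setminus\Sigma)$ is open and $O\cap(\R\times\Omega)\subset\mathcal C$. Suppose $\chi\in C_c^\infty(O)$ and $q\geq1$. Then there exists $C>0$ such that
\begin{equation}\label{eq:local}
\|\chi u\|_Y\leq e^{C\mu^k}\big(\|Qu\|_Y+\|u\|_{L^2(\omega_T)}\big)+\mu^{-1}\|\chi u\|_{1,Y}+\mu^{-q}\|u\|_Y
\end{equation}
for all $\mu\geq1$ and all $u\in L^2(Y)$ for which the right-hand side is finite.
\end{theorem}

The proof, by contradiction, occupies Sections~\ref{sec:interior} and~\ref{sec:boundary}. Suppose that \eqref{eq:local} fails with $C=\nu^2$ for some $\mu=\mu_\nu\geq1$ and $u=u_\nu$, for every integer $\nu\geq1$. Normalize $\|u\|_Y=1$, extend $u$ by zero, and set $N=\lceil\nu\mu^k\rceil$. Then
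\begin{gather}
\|Qu\|_Y+\|u\|_{L^2(\omega_T)}\lesssim e^{-\nu N/2}=o(1)^N,\label{eq:small}\\
\|\chi u\|_Y>\mu^{-1}\|\chi u\|_{1,Y}+\mu^{-q}.\label{eq:big}
\end{gather}

\subsection{Propagation in the interior}\label{sec:interior}
An \emph{exterior normal} to a closed set $F$ at $y\in F$ is, in a chart, the vector from $y$ to the center of an open ball $B$ such that $B\cap F=\emptyset$ and $y\in\pa B$. It is regarded as a covector. Bony's invariance theorem \cite{Bon69}, in the form of \cite[Theorem~8.5.11]{Hor}, states that $F$ is invariant under the forward flow of a Lipschitz vector field whose pairing with every exterior normal is nonpositive.

\begin{lemma}\label{lem:cone}
The sequence $u$ is negligible in $\mathcal C$.
\end{lemma}

\begin{proof}
Let $F$ be the set of points of $Y$ having no neighborhood in which $u$ is negligible. It is closed in $Y$, and $F\cap\omega_T=\emptyset$ by \eqref{eq:small}. Use charts of the form $(t,x)$. Every exterior normal $(\tau,\xi)$ to $F$ at a point $(t,x)$ satisfies
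\begin{equation}\label{eq:char}
\tau^2=p(x,\xi).
\end{equation}
Otherwise, choose analytic coordinates centered at this point in which the ball $B$ is locally $\{y_n>0\}$. Lemma~\ref{lem:holm}, with $a_\nu=-\eps$ and $\beta_\nu=0$, shows that $u$ is negligible near the point, a contradiction.

Now consider
\[
F^+=\{(t,x)\in(0,T)\times\Omega;\ (t',x)\in F\text{ for some }|t'|\leq t\}.
\]
This set is closed in $(0,T)\times\Omega$ and stable under increasing $t$. Let $(\tau,\xi)$ be an exterior normal to $F^+$ at $(t,x)$, with ball $B$. Then $\tau\leq0$, and we claim that \eqref{eq:char} holds. Choose $t'$ with $|t'|\leq t$ and $(t',x)\in F$.

If $t'=\pm t$, then $B$ or its reflection in $\{t=0\}$ is an exterior ball to $F$ at $(t',x)$, and the claim follows. If $|t'|<t$, then $F^+$ contains a vertical segment centered at $(t,x)$, so $\tau=0$. Shrink $B$, keeping the point of contact, until its radius is less than $t-|t'|$. Translate it in time by $t'-t$. Every point $(s,\tilde x)$ of the translated ball satisfies $|s|<t$ and $(t,\tilde x)\in B$, so it does not lie in $F$. This is again an exterior ball to $F$ at $(t',x)$, which proves the claim.

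Thus $\tau=-p(x,\xi)^{1/2}$, and $\tau+\sum_ja_j\la\xi,X_j\ra\leq0$ whenever $\sum_ja_j^2\leq1$. By Bony's theorem, $F^+$ is invariant under the forward flow of each such field $\pa_t+\sum_ja_jX_j$. If $(t_0,x_0)\in F\cap\mathcal C$, choose $t_1>|t_0|$ with $t_1+d_\Omega(x_0,\omega)<T$. Starting from $(t_1,x_0)\in F^+$, finitely many of these flows lead to a point of $F^+$ above $\omega$. This contradicts $F\cap\omega_T=\emptyset$.
\end{proof}

\subsection{The boundary layer: proof of Theorem~\ref{thm:local}}\label{sec:boundary}

\begin{lemma}\label{lem:norm}
Every point of $O\cap(\R\times\overline\Omega)$ has a neighborhood $U$ such that, for each fixed $\psi\in C_c^\infty(U)$, the sequence $w=\psi u$ satisfies
\begin{equation}\label{eq:norm}
\|w\|_Y\lesssim N^{-1/k}\|w\|_{1,Y}+N^{-q}.
\end{equation}
\end{lemma}

Assume the lemma for a moment. Apply it with $\psi=\theta_i\chi$, where $(\theta_i)$ is a finite partition of unity near $\supp\chi\cap(\R\times\overline\Omega)$. Since $N\geq\nu\mu^k$, one obtains
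\[
\|\chi u\|_Y\lesssim N^{-1/k}\|\chi u\|_{1,Y}+N^{-q}\leq\nu^{-1/k}\big(\mu^{-1}\|\chi u\|_{1,Y}+\mu^{-q}\big).
\]
This contradicts \eqref{eq:big} for $\nu$ large, and Theorem~\ref{thm:local} follows.

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
We may assume that $\|w\|_{1,Y}<\infty$. Estimate \eqref{eq:sub} applies on $\R\times M$ to the fields $\pa_t,X_1,\dots,X_m$.

\medskip\noindent\textbf{Case 1: an interior point.}
Take a small chart $U\subset\mathcal C$. By Lemmas~\ref{lem:cone} and~\ref{lem:low}, the frequencies $|\xi|\leq N$ contribute $O(N^{-q})$ to the norm of $w$. By \eqref{eq:sub}, the others contribute $O(N^{-1/k}\|w\|_{1,Y})$.

\medskip\noindent\textbf{Case 2: a boundary point.}
Choose analytic coordinates centered at the point such that, in a small box $W\subset O$, the set $\R\times\Omega$ is given by $y_n>\kappa(y')$, with $\kappa$ smooth, $\kappa(0)=0$, and $d\kappa(0)=0$. Replacing $y_n$ by $y_n-C|y'|^2$ and shrinking $W$, we may assume that $\kappa$ is \emph{concave}. For $y$ near $0$, set
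\[
D(y)=\{z\in W;\ z_n>\kappa(y')+d\kappa(y')(z'-y')\}.
\]
By concavity, $D(y)\subset W\cap(\R\times\Omega)\subset\mathcal C$. In particular, $u$ is negligible in $D(0)=W\cap\{z_n>0\}$. The hyperplane $\{z_n=0\}$ is noncharacteristic for $Q$ at $0$, since the point is not in $\R\times\Sigma$.

By Lemma~\ref{lem:holm}, there is a neighborhood $U$ of $0$, relatively compact in $W$, such that $\one_{D(y_\nu)}u_\nu$ is negligible in $U$ for \emph{every} sequence of points $y_\nu\in U$. Shrink $U$ so that, for some $j$, there are smooth coordinates $(\rho,\vartheta)$ near $\overline U$ in which $(X_j\rho)^{-1}X_j=\pa_\rho$.

Take a Schwartz function $K$ with $\hat K$ supported in the unit ball and equal to $1$ near $0$. Set $K_N=N^nK(N\cdot)$. Lemma~\ref{lem:low} gives
\begin{equation}\label{eq:tangent}
\sup_{y\in U}\big|\big(K_N*(\one_{D(y)}w)\big)(y)\big|=O(N^{-q}),
\end{equation}
as one sees by choosing $y_\nu$ at which at least half of the supremum is attained.

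Suppose $z\in\supp\psi$ and $\rho(z)>0$. If $y\in U$ and $z\notin D(y)$, then
\[
\rho(z)\lesssim z_n-\kappa(z')\lesssim|z'-y'|^2\lesssim|z-y| .
\]
If $y\notin U$, then $\rho(z)\lesssim1\lesssim|z-y|$. Hence \eqref{eq:tangent} yields, for all $y\in\R^n$,
\[
|K_N*w(y)|\lesssim N^{-q}\one_U(y)+\int_{\rho(z)\leq C|z-y|}|K_N(y-z)|\,|w(z)|\,dz .
\]
Set $\eta=LN^{-1/k}$, with $L\geq1$ to be chosen, and $J=\|w\|_{L^2(\{0<\rho<2\eta\})}$. Split the integral according to whether $\rho(z)<2\eta$. The $L^1$-norm of $K_N$ on $\{C|y|\geq2\eta\}$ is $O((N\eta)^{-1})$, and $N\eta\geq L$. Young's inequality thus gives
\begin{equation}\label{eq:lowpart}
\|K_N*w\|_{L^2}\lesssim N^{-q}+J+L^{-1}\|w\|_Y .
\end{equation}

For the high frequencies, take $\theta\in C^\infty(\R;[0,1])$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. The function $\tilde w=\theta(\rho/\eta)w$ has compact support in $Y$. It satisfies $\|w-\tilde w\|_Y\leq J$ and $\|\tilde w\|_{1,Y}\lesssim\|w\|_{1,Y}+\eta^{-1}J$. By \eqref{eq:sub},
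\begin{equation}\label{eq:highpart}
\|w-K_N*w\|_{L^2}\lesssim J+N^{-1/k}\|\tilde w\|_{H^{1/k}}\lesssim J+N^{-1/k}\|w\|_{1,Y}.
\end{equation}
The constants in \eqref{eq:lowpart} and \eqref{eq:highpart} do not depend on $L$. Fix $L$ large. Then
\[
\|w\|_Y\lesssim J+N^{-1/k}\|w\|_{1,Y}+N^{-q}.
\]
Finally, in the coordinates $(\rho,\vartheta)$, one has $\sup_{\rho>0}|w|^2\leq2\int_0^\infty|w||\pa_\rho w|\,d\rho$ for almost every $\vartheta$. Therefore $J^2\lesssim\eta\|w\|_Y\|w\|_{1,Y}$. Estimate \eqref{eq:norm} follows by absorption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wave}}
Choose $\eps>0$ with $T_\omega+2\eps<T$. Apply Theorem~\ref{thm:local} with $O=(-2\eps,2\eps)\times M$, $q=1$, and $\chi=1$ on $[-\eps,\eps]\times\overline\Omega$. A solution of \eqref{eq:wave} satisfies $Qu=0$ in $Y$ and $\|u\|_{1,Y}\lesssim\|(u_0,u_1)\|_{\V\times L^2}$. Thus
\[
\|u\|_{L^2((-\eps,\eps)\times\Omega)}\lesssim e^{C\mu^k}\|u\|_{L^2(\omega_T)}+\mu^{-1}\|(u_0,u_1)\|_{\V\times L^2}.
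\]
The contributions of $u_0$ and $u_1$ to $u$ are even and odd in $t$, respectively, and hence orthogonal in $L^2((-\eps,\eps)\times\Omega)$. Uniformly in $\sigma>0$,
\[
\int_{-\eps}^\eps\cos^2(t\sigma)\,dt\gtrsim1,\qquad\int_{-\eps}^\eps\frac{\sin^2(t\sigma)}{\sigma^2}\,dt\gtrsim\frac1{1+\sigma^2}.
\]
By the spectral theorem, $\|(u_0,u_1)\|_{L^2\times\V'}\lesssim\|u\|_{L^2((-\eps,\eps)\times\Omega)}$. It remains to replace $\mu$ by a large fixed multiple of $\mu$.\qed

\section{Characteristic points and resolvent estimate}\label{sec:res}

In this section, $\Lambda=1+|\sigma|$. The following proposition shows that quasimodes cannot concentrate too precisely near a repulsive set.

\begin{proposition}[nonconcentration]\label{prop:nonconc}
Suppose $\Sigma$ is repulsive. There exist an open neighborhood $V$ of $\Sigma$ in $M$ and $C>0$ such that
\[
\|w\|\leq C\Lambda^{2k+2}\|(P-\sigma^2)w\|
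\]
for all $\sigma\in\R$ and all $w\in D(P_D)$ that vanish outside a compact subset of $V$.
\end{proposition}

Its proof is postponed to Section~\ref{sec:nonconc}. The value of the exponent is unimportant, because $q$ is arbitrary in Theorem~\ref{thm:local}.

\subsection{Proof of the tunneling estimate}
Suppose $u\in D(P_\V)$. Set $f=(P-\sigma^2)u$ and $\mathcal D=\|f\|+\|u\|_{L^2(\omega)}$. Take $\chi\in C_c^\infty(M\setminus\Sigma;[0,1])$. If $\Sigma=\emptyset$, take $\chi=1$ near $\overline\Omega$. In both cases of the theorem, $\chi^2u\in\V$. Testing the equation with this function gives
\[
\|X(\chi u)\|^2=\sigma^2\|\chi u\|^2+\re(\chi f,\chi u)+\|uX\chi\|^2 ,
\]
and hence
\begin{equation}\label{eq:energy}
\|\chi u\|_1\lesssim\Lambda\|\chi u\|+\|f\|+\|uX\chi\| .
\end{equation}

Set $q=2k+3$. By \eqref{eq:dist}, for $T$ large Theorem~\ref{thm:local} applies with a cutoff $\theta(t)\chi(x)$, where $\theta\in C_c^\infty(-1,1)$ is nonzero. Apply it to $e^{i\sigma t}u(x)$ and use \eqref{eq:energy}:
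\[
\|\chi u\|\lesssim e^{C\mu^k}\mathcal D+\mu^{-1}\Lambda\|\chi u\|+\mu^{-1}\|uX\chi\|+\mu^{-q}\|u\| .
\]
Take $\mu=L\Lambda$. If $L$ is large, the second term on the right is absorbed, and
\begin{equation}\label{eq:iter}
\|\chi u\|\lesssim e^{C\mu^k}\mathcal D+\mu^{-1}\|uX\chi\|+\mu^{-q}\|u\|,
\end{equation}
with constants independent of $L$ and $\sigma$. If $\Sigma=\emptyset$, then $\chi u=u$ and $X\chi=0$ in $\Omega$, and \eqref{eq:tunnel} follows by fixing $L$ large.

Suppose now that $\Sigma\neq\emptyset$, and let $V$ be given by Proposition~\ref{prop:nonconc}. Choose $\chi_0,\dots,\chi_{q+2}$ in $C_c^\infty(M\setminus\Sigma;[0,1])$, with $\chi_0=1$ near $\overline\Omega\setminus V$ and $\chi_{i+1}=1$ near $\supp\chi_i$. Since $\|uX\chi_i\|\lesssim\|\chi_{i+1}u\|$, applying \eqref{eq:iter} successively to $\chi_2,\dots,\chi_{q+1}$ gives
\begin{equation}\label{eq:away}
\|\chi_2u\|\lesssim e^{C\mu^k}\mathcal D+\mu^{-q}\|u\| .
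\end{equation}
Proposition~\ref{prop:nonconc} applies to $w=(1-\chi_0)u$. By \eqref{eq:energy},
\[
\|(P-\sigma^2)w\|\leq\|f\|+\|[P,\chi_0]u\|\lesssim\|f\|+\|\chi_1u\|_1\lesssim\|f\|+\Lambda\|\chi_2u\| .
\]
Together with \eqref{eq:away}, this yields
\[
\|u\|\leq\|w\|+\|\chi_2u\|\lesssim\Lambda^q\big(\|f\|+\|\chi_2u\|\big)\lesssim\Lambda^qe^{CL^k\Lambda^k}\mathcal D+L^{-q}\|u\| .
\]
Fixing $L$ large proves Theorem~\ref{thm:tunnel}.\qed

\subsection{Proof of Proposition~\ref{prop:nonconc}}\label{sec:nonconc}
Multiply $Z$ by a nonnegative cutoff. We may then assume that $Z$ has compact support, that $Z\rho\geq0$ on $M$, and that \eqref{eq:rep} holds in an open neighborhood $V_1$ of $\Sigma$. The flow $\Phi_s$ of $Z$ maps $\Omega$ into itself for $s\geq0$. Choose a relatively compact open neighborhood $V_0$ of $\Sigma$ and $s_0\in(0,1/c]$ such that $\Phi_s(\overline{V_0})\subset V_1$ for $0\leq s\leq s_0$.

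\medskip\noindent\textbf{Step 1: the flow lowers the energy.}
Let $J_s$ be the Jacobian of $\Phi_s$ with respect to the density. Define a unitary group on $L^2(M)$ by $(S_sw)\circ\Phi_s=J_s^{-1/2}w$. It preserves $C_c^\infty(\Omega)$ for $s\geq0$. The fields $X_j^s=\Phi_s^*X_j$ satisfy $\pa_sX_j^s=-\Phi_s^*[X_j,Z]$. By \eqref{eq:rep},
\[
\pa_s\sum_j\la\xi,X_j^s\ra^2\leq-2c\sum_j\la\xi,X_j^s\ra^2\qquad\text{on }V_0,\ \text{for }0\leq s\leq s_0 .
\]
Moreover, $J_s^{1/2}\,(X_jS_sw)\circ\Phi_s=X_j^sw+O(s)w$. Hence, for $w\in C_c^\infty(\Omega\cap V_0)$,
\[
\|XS_sw\|\leq e^{-cs}\|Xw\|+C_0s\|w\| .
\]
By \eqref{eq:sub}, the Sobolev embedding, and H\"older's inequality, $\|w\|\lesssim|V|^\gamma\|w\|_1$ for some $\gamma>0$ if $w$ is supported in a set $V$ of measure $|V|$. As $\Sigma$ has measure zero, we can choose its neighborhood $V\subset V_0$ so small that
\[
\|w\|\leq\min\Big(1,\frac c{4C_0}\Big)\|Xw\|,\qquad w\in C_c^\infty(\Omega\cap V).
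\]
Since $e^{-cs}\leq1-cs/2$, it follows that $\|XS_sw\|\leq(1-cs/4)\|Xw\|$, and therefore
\begin{equation}\label{eq:drop}
\|XS_sw\|^2-\|Xw\|^2\leq-\frac{cs}4\|w\|^2,\qquad0\leq s\leq s_0 .
\end{equation}
By density, if $w\in H^1_{X,0}$ vanishes outside a compact subset of $V$, then $S_sw\in H^1_{X,0}$ and \eqref{eq:drop} holds.

\medskip\noindent\textbf{Step 2: comparison with the equation.}
Suppose $w$ is as in the statement. Set
\[
f=(P-\sigma^2)w,\qquad h=S_sw-w,\qquad b(v,v')=(Xv,Xv')-\sigma^2(v,v').
\]
Since $h\in H^1_{X,0}$, one has $b(w,h)=(f,h)$. As $S_s$ is unitary, \eqref{eq:drop} gives
\begin{equation}\label{eq:upper}
b(h,h)=b(S_sw,S_sw)-b(w,w)-2\re(f,h)\leq-\frac{cs}4\|w\|^2+4\|f\|\|w\| .
\end{equation}

We now bound $b(h,h)$ from below. The generator of $S_s$ is a first-order differential operator, so $\|(S_{-s}-1)\phi\|_{L^2}\lesssim s\|\phi\|_{H^1}$ for $\phi$ supported in a fixed compact set. By duality, $\|h\|_{H^{-1}}\lesssim s\|w\|$. Splitting frequencies at $R\geq1$ and using \eqref{eq:sub}, one finds
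\[
\|h\|\lesssim R^{-1/k}\|h\|_{H^{1/k}}+R\|h\|_{H^{-1}}\lesssim R^{-1/k}\big(\|Xh\|+\|h\|\big)+Rs\|w\| .
\]
Take for $R$ a large fixed multiple of $\Lambda^k$. Then $|\sigma|\|h\|\leq\frac12\|Xh\|+C\Lambda^{k+1}s\|w\|$, and thus
\begin{equation}\label{eq:lower}
b(h,h)\geq-C_1\Lambda^{2k+2}s^2\|w\|^2 .
\end{equation}
Choose $s=\min\big(s_0,c/(8C_1)\big)\Lambda^{-2k-2}$. Then \eqref{eq:upper} and \eqref{eq:lower} give $cs\|w\|\leq32\|f\|$.\qed

\subsection{Proof of Corollary~\ref{cor:decay}}
By \eqref{eq:sub}, $H^1_{X,0}$ embeds compactly in $L^2(\Omega)$. If $u\in H^1_{X,0}$ and $Xu=0$, the extension of $u$ by zero is annihilated by all brackets of the $X_j$. It is then locally constant, and hence zero. Thus $\|Xu\|$ is an equivalent norm on $H^1_{X,0}$. The operator $\mathcal A$ is dissipative with compact inverse, and it generates a contraction semigroup.

Suppose $(i\sigma-\mathcal A)(u,v)=(f_0,f_1)$. Then $v=i\sigma u-f_0$ and
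\[
(P-\sigma^2+i\sigma\alpha)u=g,\qquad\text{where }g=f_1+(i\sigma+\alpha)f_0 .
\]
Taking the inner product with $u$ gives
\[
|\sigma|\|\alpha^{1/2}u\|^2\leq\|g\|\|u\|,\qquad\|Xu\|^2\leq\sigma^2\|u\|^2+\|g\|\|u\| .
\]
If $g=0$ and $\sigma\neq0$, then $\alpha u=0$, and $u=0$ by \eqref{eq:tunnel}. Hence the spectrum of $\mathcal A$ does not meet $i\R$. For $|\sigma|\geq1$, \eqref{eq:tunnel} gives
\[
\|u\|\lesssim e^{C|\sigma|^k}\big(\|g\|+\|g\|^{1/2}\|u\|^{1/2}\big).
\]
Thus $\|u\|\lesssim e^{2C|\sigma|^k}\|g\|$, and the resolvent bound follows. By the theorem of Batty and Duyckaerts \cite{BD08}, a bounded semigroup whose generator satisfies this bound on all of $i\R$ obeys $\|e^{t\mathcal A}\mathcal A^{-j}\|\leq C_j\log(2+t)^{-j/k}$.\qed

\section{Optimality}\label{sec:opt}

This section proves the two parts of Proposition~\ref{prop:opt}.

\subsection{Domains of revolution in the Heisenberg group}
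In cylindrical coordinates $(r,\theta,z)$,
\[
|Xu|^2=|\pa_ru|^2+\big|\big(r^{-1}\pa_\theta+\tfrac r2\pa_z\big)u\big|^2 .
\]
The operator $P_D$ commutes with rotations. For $\ell\geq1$, let $\lambda_\ell$ be its lowest eigenvalue on functions of the form $e^{i\ell\theta}v(r,z)$, and let $u_\ell$ be a corresponding normalized eigenfunction. The $u_\ell$ are orthogonal, so $\lambda_\ell\to\infty$. Choose a circle $\{r=r_0,\ z=z_0\}\subset\Omega$ with $r_0>0$, and a nonzero $\phi\in C_c^\infty(\R)$ supported close to $0$. Consider the trial function
\[
e^{i\ell\theta-2i\ell z/r_0^2}\,\phi\big(\sqrt\ell\,(r-r_0)\big)\,\phi(z-z_0).
\]
On its support, $\ell/r-\ell r/r_0^2=O(\sqrt\ell)$. Its Rayleigh quotient is therefore $O(\ell)$, and
\begin{equation}\label{eq:lambda}
\lambda_\ell\leq C_0\ell .
\end{equation}

\begin{lemma}\label{lem:ext}
There exist $\delta,C>0$ such that every normalized Dirichlet eigenfunction $u$, with eigenvalue $\lambda$, extends holomorphically to the polydisc of radius $\delta$ about $0\in\C^3$, with $|u|\leq Ce^{2\lambda}$.
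\end{lemma}

We first conclude, assuming the lemma. Since $u_\ell$ has angular momentum $\ell$, the function $\zeta\mapsto u_\ell(\zeta x,\zeta y,z)$ vanishes to order at least $\ell$ at $0$. By the Schwarz lemma and \eqref{eq:lambda},
\[
|u_\ell|\leq Ce^{2C_0\ell}(r/\delta)^\ell\qquad\text{for }r<\delta,\ |z|<\delta .
\]
On $\omega=\{r<\delta e^{-2C_0-1},\ |z|<\delta\}$, this gives $|u_\ell|\leq Ce^{-\ell}\leq Ce^{-\lambda_\ell/C_0}$, which is Proposition~\ref{prop:opt}(1).

If $\alpha$ vanishes outside $\omega$ and $\sigma_\ell=\lambda_\ell^{1/2}$, then $(i\sigma_\ell-\mathcal A)(u_\ell,i\sigma_\ell u_\ell)=(0,i\sigma_\ell\alpha u_\ell)$. Hence $\|(i\sigma_\ell-\mathcal A)^{-1}\|\gtrsim e^{\sigma_\ell^2/C_0}$, and the resolvent bound of Corollary~\ref{cor:decay} is also sharp.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
The heat semigroup on the whole group is $H_sf(a)=\int h_s(b^{-1}a)f(b)\,db$. The group law is polynomial, and by \cite{Gav77},
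\[
h_s(x,y,z)=\frac1{8\pi^2s^2}\int_\R\frac\tau{\sinh\tau}\,e^{\Psi/s}\,d\tau,\qquad\Psi=i\tau z-\tfrac14(x^2+y^2)\,\tau\coth\tau .
\]
Thanks to the factor $\tau/\sinh\tau$, the function $h_1$ is analytic on $\R^3$.

For $\eps>0$ small, one has $\re(\tau\coth\tau)\gtrsim1+|\tau|$ and $|\tau\coth\tau|\lesssim1+|\tau|$ in the region $|\im\tau|\leq\eps(1+|\re\tau|)$, which contains no pole. Fix a real point $(x_0,y_0,z_0)\neq0$. If $z_0=0$, keep the real contour. If $\pm z_0>0$, move it to $\im\tau=\pm\eps(1+|\re\tau|)$. In both cases, $\re\Psi\leq-c(1+|\tau|)$ on the contour, for all complex $(x,y,z)$ near the point. Thus $h_s$ extends holomorphically to a neighborhood of the point that does not depend on $s\in(0,1]$, with $|h_s|\lesssim s^{-2}e^{-c/s}\lesssim1$.

Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. By hypoellipticity, $\chi u$ is smooth. The function $g=(P-\lambda)(\chi u)=[P,\chi]u$ is supported in a fixed compact set that avoids $0$, and $\|g\|\lesssim1+\sqrt\lambda$. Duhamel's formula reads
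\[
\chi u=e^\lambda H_1(\chi u)+\int_0^1e^{\lambda s}H_sg\,ds .
\]
By the above, both terms extend holomorphically to a fixed neighborhood of $0$, where they are $O((1+\sqrt\lambda)e^\lambda)$.
\end{proof}

\subsection{A disc in the Grushin plane}
Here $X_1=\pa_x$, $X_2=x^2\pa_y$, and $\Omega=\{x^2+y^2<y\}$. The characteristic points are $(0,0)$ and $(0,1)$, and only the first one is used. In $\Omega$, one has $|X\log y|=x^2/y\leq1$.

For $\eps>0$, let $u$ be the solution with nonzero data in $C_c^\infty(\Omega\cap\{y<\eps\})$. The Lipschitz function $\varphi=\max(\log(y/\eps),0)$ vanishes on the support of the data, and $|X\varphi|\leq1$. For $\kappa>0$, set
\[
E_\kappa(t)=\int_\Omega e^{2\kappa\varphi}\big(|\pa_tu|^2+|Xu|^2\big).
\]
Testing the equation with $e^{2\kappa\varphi}\pa_tu\in H^1_{X,0}$ gives
\[
|E_\kappa'(t)|=4\kappa\Big|\re\int_\Omega e^{2\kappa\varphi}(X\varphi\cdot Xu)\,\overline{\pa_tu}\Big|\leq2\kappa E_\kappa(t).
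\]
Hence $E_\kappa(t)\leq e^{2\kappa|t|}E_0(0)$. Letting $\kappa\to\infty$ shows that $\pa_tu=0$ in the region $\{y>\eps e^{|t|}\}$. Since $u$ vanishes there at $t=0$, it vanishes in the whole region. If $\eps e^T<\inf_\omega y$, this region contains $(-T,T)\times\omega$, which proves Proposition~\ref{prop:opt}(2). The obstruction thus comes from the single characteristic point at the origin, which is the point meant in the comment following that proposition.

\appendix
\section{Repulsive characteristic sets}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(1) On $\Sigma$ one has $X\rho=0$ and $d\rho\neq0$. Hence $\pa_{x_d}\rho\neq0$ near $\Sigma$, and its sign $\epsilon$ is locally constant there. Set $Z=E+A\epsilon\,\pa_{x_d}$. Then $[X_j,Z]=X_j$, so the second condition in \eqref{eq:rep} holds with $c=1$. Since $\Sigma$ is compact, $Z\rho>0$ near $\Sigma$ if the constant $A$ is large.

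(2) It suffices to work near one point of $\Sigma$, which we identify with the identity $0$ of the group. Let $(Y_a)$ be a left-invariant frame of the horizontal distribution. Write $X_j=\sum_ac_{ja}Y_a$. Then $p=\sum_{a,b}g_{ab}\la\xi,Y_a\ra\la\xi,Y_b\ra$, where the matrix $g_{ab}=\sum_jc_{ja}c_{jb}$ is smooth and positive definite.

The generator $E$ of the dilations satisfies $E(0)=0$ and $[Y_a,E]=Y_a$. Choose a right-invariant field $R$ with $R\rho(0)>0$. It commutes with each $Y_a$. For $Z=E+\eps R$ with $\eps>0$, one has $Z\rho(0)>0$ and $[X_j,Z]=X_j-\sum_a(Zc_{ja})Y_a$. Therefore
\[
\sum_j\la\xi,X_j\ra\la\xi,[X_j,Z]\ra=p-\frac12\sum_{a,b}(Zg_{ab})\la\xi,Y_a\ra\la\xi,Y_b\ra .
\]
Since $Zg_{ab}(0)=O(\eps)$, the right-hand side is at least $p/2$ near $0$ if $\eps$ is small.
\end{proof}

\end{document}
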